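# Exact line shapes of polaronic excitations in an infinite qubit–resonator chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the momentum-frequency resolved spectral function of an excitation coupled to Einstein phonons through Peierls and breathing-mode interactions of equal strength. This function was previously computed on a ten-site ring with a phonon cutoff. We treat the infinite chain without a cutoff and prove three results. First, in the adiabatic limit and at any coupling strength, the spectral function converges to an explicit Lorentzian at every quasimomentum inside the band except $\pm\pi/2$. At these two points the limit exists but is not a Lorentzian. The underlying theorem covers every finite-range linear coupling, including the Holstein and pure Peierls models. Second, at any phonon frequency, one spectral measure determines the long-wavelength line shape on both sides of the sharp ground-state transition. At strong coupling this statement involves an arbitrarily narrow average over the hopping amplitude. Third, the transition survives the thermodynamic limit, its critical coupling lies between $1/2$ and $1.3$, and it is continuous when the phonons are fast.

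## I. Introduction

Analog quantum simulators give access to excitation-phonon (e-ph) models in regimes that are hard to reach in solids. An array of transmon qubits and microwave resonators realizes a model with equal Peierls and breathing-mode couplings [1,2]. The bare zero-quasimomentum Bloch state is an exact eigenstate of this model [3]. Diagonalization of small rings shows that it ceases to be the ground state at a critical coupling [1].

Nauth and Stojanović [4] computed the spectral function $A(k,\omega)$ of this model on ten sites, for three coupling strengths. They explained the single peak at $k=0$ by the exact eigenstate. For $k\neq0$ they discussed the Loschmidt echo by modelling the spectrum with delta peaks and Lorentzians. Their calculation leaves open what the line shape of the infinite system is.

Polaron spectra have also been studied with dynamical mean-field theory and cumulant expansions [5], coupled-cluster theory [6], and process tensors [7]. These methods are numerical or approximate. For the Holstein model, it was argued in Ref. [8] that the spectrum collapses to one peak in the adiabatic limit. We resolve this peak on the scale of the phonon frequency.

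The natural guess for the peak is a Lorentzian with the lowest-order self-energy of Migdal [5,9]. The difficulty is to control all higher orders. Rigorous kinetic limits of this kind are known for static disorder in dimension $d\geq2$ and for phonons in $d\geq3$ [10]. They use dispersive decay that is too weak in one dimension. We instead order the vertices in space, following Berezinskii's treatment of static disorder [11], and combine this with a nonperturbative bound on the phonon number. The exception that we find at $k=\pm\pi/2$ is a polaronic counterpart of the Kappus–Wegner anomaly [12].

Sharp polaron transitions are excluded for a broad class of couplings that depend only on the phonon quasimomentum [13]. For Peierls and mixed couplings they have been found numerically and explained at second order in the antiadiabatic limit [14,15]. We are not aware of an earlier proof for the present model.

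The paper is organized as follows. Section II defines the spectral function, and Sec. III introduces the Hamiltonian. The results are stated and discussed in Sec. IV and summarized in Sec. V. Appendices A, B, and C contain the proofs.

## II. Spectral function and Loschmidt echo

We set $\hbar$ and the phonon frequency $\delta\omega$ equal to one, and measure energies from the bottom of the bare band. Let $H_k$ be the Hamiltonian at total quasimomentum $k$, and let $\Omega$ be the bare Bloch state in that sector. The spectral function is the probability measure defined by

$$
G(k,z)=\langle\Omega,(z-H_k)^{-1}\Omega\rangle=\int\frac{A(k,\omega)\,d\omega}{z-\omega},\qquad \operatorname{Im}z>0. \tag{1}
$$

Its Fourier transform can be measured by Ramsey interferometry [1,16]. The Loschmidt echo is

$$
\mathcal L_k(t)=\big|\langle\Omega,e^{-iH_kt}\Omega\rangle\big|^2 . \tag{2}
$$

We use two standard facts. If transforms of the form (1) converge to the transform of a probability measure, then the measures converge weakly and the echoes converge uniformly on bounded time intervals. Also, the infinite-time average of the echo equals the sum of the squared weights of the delta peaks.

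## III. Model and its Hamiltonian

We first write the Hamiltonian in real space (Sec. III A) and then at fixed quasimomentum (Sec. III B).

### A. Real-space form

The excitation occupies sites $|n\rangle$, $n\in\mathbb Z$. Let $(S\psi)_n=\psi_{n+1}$, $D=S-1$, and $L=D^\dagger D$. The operator $L$ has dispersion $\epsilon_k=2-2\cos k$. With $N=\sum_na_n^\dagger a_n$ and $x_n=a_n+a_n^\dagger$, a general finite-range model is

$$
H=\tau L+N+g\sum_nV_nx_n,\qquad V_n=\sum_{|r|,|s|\le \ell}v_{rs}\,|n+r\rangle\langle n+s| . \tag{3}
$$

Here $\tau=t_0/\hbar\delta\omega$ is the hopping amplitude and $(v_{rs})$ is a Hermitian matrix. The vertex function is $v(p,k)=\sum v_{rs}e^{-ipr+iks}$.

The simulator of Refs. [1,4] has $V_n=P_n-P_{n-1}$, where $P_n=D^\dagger|n\rangle\langle n|D$. The off-diagonal part of $P_n$ gives the Peierls term, and its diagonal part gives the breathing-mode term. The squared vertex and the effective coupling strength of Ref. [4] are

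$$
|v(p,k)|^2=\epsilon_p\,\epsilon_k\,\epsilon_{k-p},\qquad \lambda=3g^2/\tau . \tag{4}
$$

In the device, a dc flux tunes $\tau$ at fixed $g$.

### B. Fixed total quasimomentum

Let $T$ translate the phonons, $Ta_nT^\dagger=a_{n+1}$. The substitution $\psi_n=e^{ikn}T^n\phi$ decomposes $H$ into operators on the phonon Fock space, with $\Omega$ as the vacuum:

$$
H_k=\tau L_k+N+B+B^\dagger,\qquad B=g\sum_{r,s}v_{rs}S_k^{-r}a_0S_k^{s}. \tag{5}
$$

Here $S_k=e^{ik}T$, $D_k=S_k-1$, and $L_k=D_k^\dagger D_k$. The interaction is bounded relative to $(N+1)^{1/2}$. Hence $H_k$ is self-adjoint on the domain of $N$ and is an analytic family in $k$, $\tau$, and $g$ [17]. The ground-state energy is $E_{\rm gs}=\min_k\inf\operatorname{spec}H_k$.

For the simulator, Eq. (5) factorizes:

$$
H_k=N+D_k^\dagger(\tau-gX)D_k,\qquad X=x_1-x_0 . \tag{6}
$$

Since $D_0\Omega=0$, we recover the known result $A(0,\omega)=\delta(\omega)$ [4]. In particular, $E_{\rm gs}\le0$.

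## IV. Results and Discussion

We begin with the adiabatic limit (Sec. IV A). We then turn to long wavelengths at arbitrary phonon frequency (Sec. IV B) and to the sharp transition (Sec. IV C).

### A. Line shape in the adiabatic limit

**Theorem 1.** *Consider any model of the form (3). Fix $0<|k|<\pi$ and $c=g^2/\tau>0$, and let $\tau\to\infty$. Define*

$$
\sigma_k=c\int_{-\pi}^{\pi}\frac{dp}{2\pi}\,\frac{|v(p,k)|^2}{\epsilon_k-\epsilon_p+i0}. \tag{7}
$$

*Then $G_\infty(\zeta)=\lim G(k,\tau\epsilon_k+\zeta)$ exists for all $\operatorname{Im}\zeta>0$.*

*(a) If $|k|\ne\pi/2$, then $G_\infty(\zeta)=1/(\zeta-\sigma_k)$.*

*(b) If $|k|=\pi/2$, then for $\zeta=i\eta$ and $\eta\to\infty$,*

$$
G_\infty(\zeta)=\frac1{\zeta-\sigma_k}-\frac{c^2|v(-k,k)|^4}{12\,\zeta^3}+o(\eta^{-3}). \tag{8}
$$

For the simulator the integral is elementary:

$$
\sigma_k=-\frac\lambda3\,\epsilon_k\big(2+\epsilon_ke^{i|k|}\big). \tag{9}
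$$

Thus, for $|k|\neq\pi/2$, the limiting line is a Lorentzian centered at $\tau\epsilon_k-\frac\lambda3\epsilon_k(2+\epsilon_k\cos k)$. Its half width is $\frac\lambda3\epsilon_k^2|\sin k|$. With units restored, the echo at every time $t\ge0$ satisfies

$$
\mathcal L_k(t)\longrightarrow\exp\Big[-\frac{32}{3}\,\lambda\,\sin^4\frac k2\;|\sin k|\;\delta\omega\,t\Big]. \tag{10}
$$

There is no restriction on $\lambda$, so Eq. (10) also holds beyond the ground-state transition. Because the limiting measure has no atoms, the weight of the largest delta peak tends to zero. So does the infinite-time average of the echo.

At the band center the Lorentzian form fails whenever the backscattering amplitude $v(-k,k)$ is nonzero. Indeed, the $\zeta^{-2}$ term in Eq. (8) allows only the Lorentzian $1/(\zeta-\sigma_k)$, and the $\zeta^{-3}$ term excludes it. For the simulator the extra term is $-64\lambda^2/(27\zeta^3)$. It comes from a crossed diagram, so vertex corrections survive the adiabatic limit at these two quasimomenta. A ten-site ring does not contain them.

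### B. Long-wavelength line shape at arbitrary phonon frequency

From now on we consider the simulator. Equation (6) describes a chain with fluctuating bond conductances $\tau-gX$ of either sign. We treat $\tau$ as a complex variable, borrowing the analytic-continuation method from the theory of composite media [18].

**Theorem 2.** *For each $g>0$ there is a positive measure $\mu$ of total mass $2g^2$, independent of $\tau$, such that the effective hopping amplitude*

$$
\mathcal T(\tau)=\tau-\int\frac{d\mu(s)}{\tau-s-i0} \tag{11}
$$

*has the following properties.*

*(a) For every probability density $\rho$ and every $\operatorname{Im}\zeta>0$,*

$$
\lim_{k\to0}\int\rho(\tau)\,\epsilon_k\,G(k,\epsilon_k\zeta)\,d\tau=\int\frac{\rho(\tau)\,d\tau}{\zeta-\mathcal T(\tau)} . \tag{12}
$$

*(b) In the range of $\tau$ where $E_{\rm gs}>-1$, no average is needed, except possibly at isolated values of $\tau$. Away from these, $A(k,\omega)$ has a delta peak at $\mathcal T\epsilon_k+O(k^4)$ with weight $1-O(k^2)$.*

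*(c) If $\tau=gu$ and $g\to\infty$, then*

$$
\frac{\mathcal T}{g}\longrightarrow\Big[\mathrm{Daw}(u/2)+\frac{i\sqrt\pi}{2}e^{-u^2/4}\Big]^{-1}, \tag{13}
$$

*where $\mathrm{Daw}(x)=e^{-x^2}\int_0^xe^{y^2}dy$. Convergence here means convergence of $1/(\zeta-\mathcal T/g)$ averaged against any density in $u$.*

Equation (12) says that, under an arbitrarily narrow average over the flux, the line is a Lorentzian. Its center is $\epsilon_k\operatorname{Re}\mathcal T$, and its half width is $\pi\epsilon_k\mu'(\tau)$, which may vanish. Both scale as $k^2$ at every coupling strength. They are linked by a dispersion relation in the hopping amplitude, Eq. (11).

Part (b) shows that crossing the ground-state transition does not by itself destroy the long-wavelength peak. As long as the one-phonon threshold $E_{\rm gs}+1$ lies above the bare level, the echo is generically $1-O(k^2)$ uniformly in time. Part (c) shows that at very strong coupling the averaged line has a strictly positive width, although it remains perfectly sharp at $k=0$.

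### C. The sharp transition

**Theorem 3.** *(a) There is a nondecreasing function $\lambda_c(g)$, with $1/2\le\lambda_c<1.3$, such that $E_{\rm gs}=0$ for $\lambda\le\lambda_c$ and $E_{\rm gs}<0$ for $\lambda>\lambda_c$. For $\lambda\ge1/2$,*

$$
-9g^2\Big(1-\frac1{2\lambda}\Big)^2\le E_{\rm gs}\le1.9931\,\tau-4.601\,g^2 . \tag{14}
$$

*(b) Let $\lambda<\lambda_c$ and $\Delta=1-\lambda/\lambda_c$. For all $k$ and $t$,*

$$
\mathcal L_k(t)\ge1-\tau\epsilon_k/\Delta . \tag{15}
$$

*If $\tau\epsilon_k<\Delta$, the part of $A(k,\omega)$ below $\Delta$ is a single delta peak of weight at least $1-\tau\epsilon_k/\Delta$.*

*(c) For sufficiently small $g$, one has $\lambda_c=1/2+O(g^2)$ and the transition is continuous. As $\lambda\downarrow\lambda_c$, the ground-state quasimomentum vanishes as $(\lambda-\lambda_c)^{1/2}$ and $E_{\rm gs}$ vanishes as $(\lambda-\lambda_c)^2$.*

In the present normalization, the finite-ring values of Ref. [1] are $\lambda_c\approx1.08$ at $g=0.66$ and $\lambda_c\approx1.24$ at $g=0.99$. They agree with the bounds and the monotonicity in part (a).

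Part (c) makes the second-order argument of Refs. [14,15] rigorous for this model. It shows that the level crossing reported in Refs. [1,4] does not describe the infinite chain at all phonon frequencies.

For $g=0.99$, as in Ref. [4], Eq. (14) gives $E_{\rm gs}>-0.004$ at $\lambda=0.51$. This point lies in the range covered by Theorem 2(b). At $\lambda=3.17$ it gives $E_{\rm gs}<-2.6$, so the $k=0$ peak lies well above the one-phonon threshold.

## V. Summary and Conclusions

We obtained line shapes for the infinite Peierls–breathing-mode chain without truncating the phonon space. In the adiabatic limit, the spectral function and the Loschmidt echo have closed forms at every coupling strength, apart from an anomaly at the band center. The same theorem applies to all finite-range linear couplings to Einstein phonons. At long wavelengths, one measure governs the line shape at any phonon frequency. We also proved that the sharp transition exists and bounded its location.

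Several questions remain open. Theorem 1 gives no rate of convergence, does not cover $k=\pi$, and gives no closed form at $k=\pm\pi/2$. For $E_{\rm gs}\le-1$ we have not removed the average in Eq. (12), and we have shown a nonzero long-wavelength width only in the limit (13). The order of the transition at $g\approx1$ is not settled here.

## Appendix A: Proof of Theorem 1

We add an artificial phonon damping that makes the diagram series converge. We sum the series in the limit $\tau\to\infty$ and then remove the damping.

Take $0<k<\pi$; negative $k$ follows by reflecting the chain. Constants may depend on $k$, $c$, and $v$, but never on $\tau$. For $\zeta=i\eta$ with $\eta>0$, and for $\operatorname{Re}\Lambda>0$ or $\Lambda=0$, put

$$
\psi=(\zeta+\tau\epsilon_k-H_k+i\Lambda N)^{-1}\Omega,\qquad F_\tau(\eta,\Lambda)=\langle\Omega,\psi\rangle .
$$

The inverse has norm at most $1/\eta$ and is analytic in $\Lambda$ for $\operatorname{Re}\Lambda>0$.

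### 1. Free propagator

Let $\Lambda\ge1$ be real. In the $m$-phonon sector, the resolvent without interaction is $R=\sum_y\mathcal G_m(y)S_k^y$, where

$$
\mathcal G_m(y)=\frac{e^{i\kappa_m|y|}}{2i\tau\sin\kappa_m},\qquad 2-2\cos\kappa_m=E_m\equiv\epsilon_k+\frac{\zeta-m+i\Lambda m}{\tau}.
$$

We choose $\kappa_m=a+ib$ with $0<a<\pi$ and $b>0$. Uniformly in $m$, $\eta$, and $\Lambda$,

$$
\sup_y|\mathcal G_m(y)|\le\frac C\tau,\qquad \sum_y|\mathcal G_m(y)|\le\frac2{\eta+\Lambda m}. \tag{A1}
$$

For the first bound, note that $4\sin^2\kappa_m=E_m(4-E_m)$. The point $E_m$ lies in the sector $|\operatorname{Re}E-\epsilon_k|\le\operatorname{Im}E$, which stays away from $0$ and $4$.

For the second, use $\sum_ye^{-b|y|}=\coth(b/2)$, $|\sin\kappa_m|\ge\sin a\cosh b$, and $\operatorname{Im}E_m=2\sin a\sinh b$. The sum is then at most $(1+\cosh b)/(\tau\operatorname{Im}E_m\cosh b)$.

### 2. Convergence at strong damping

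Wick's theorem gives the expansion

$$
F_\tau=\frac1\zeta+\frac1{\zeta^2}\sum_{n\ge1}\sum_{\mathcal P}I_{\mathcal P}, \tag{A2}
$$

where $\mathcal P$ runs over the pairings of $2n$ ordered vertices and

$$
I_{\mathcal P}=g^{2n}\sum_{r,s,y}\Big(\prod_{l=1}^{2n}v_{r_ls_l}\Big)e^{-ik(y_{2n}+r_{2n}-y_1-s_1)}\prod_{l=1}^{2n-1}\mathcal G_{m_l}(y_{l+1}+s_{l+1}-y_l-r_l). \tag{A3}
$$

Paired vertices share the same phonon site $y_l$, and $y_1=0$. The first vertex of a pair emits the phonon and the second absorbs it. The number of phonons present after vertex $l$ is $m_l$.

Let $h_\alpha$ be the number of phonons present just before the $\alpha$th emission. Apply the first bound in (A1) to the $n$ propagators that end at absorptions. Then sum over the phonon sites in reverse order of emission, using the second bound. Since $g^2=c\tau$,

$$
|I_{\mathcal P}|\le C^n\prod_{\alpha=2}^n\frac1{\eta+\Lambda h_\alpha}.
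$$

There are at most $4^n$ patterns of emissions and absorptions. At each absorption any phonon present may be chosen, so a pattern carries $\prod_\alpha(h_\alpha+1)$ pairings. Therefore

$$
\sum_{\mathcal P}|I_{\mathcal P}|\le C_0^n\max_{\text{patterns}}\prod_{\alpha=2}^n\frac{h_\alpha+1}{\eta+\Lambda h_\alpha}. \tag{A4}
$$

Choose $\Lambda_0\ge\max(1,2C_0)$. For $\eta,\Lambda\ge\Lambda_0$, each factor in (A4) is at most $1/\Lambda_0$, so the series converges uniformly in $\tau$. Each factor is also at most $\alpha/\eta$. Hence the orders $n\ge3$ contribute $O(\eta^{-4})$ to (A2).

To see that the series equals $F_\tau$, multiply the interaction by $\xi$. The resolvent is analytic near the segment $0\le\xi\le1$, and (A4) shows that the Taylor series of $F_\tau$ has radius greater than one.

### 3. Limits of the diagrams

Fix $\mathcal P$, $\eta$, and $\Lambda$; constants in this subsection may depend on them. Then

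$$
\kappa_m=k+\frac{\zeta-m+i\Lambda m}{2\tau\sin k}+O(\tau^{-2}).
$$

The chain pairing $(12)(34)\cdots$ is a product of lowest-order self-energies and tends to $\sigma_k^n/\zeta^{n-1}$.

For any pairing with $n\ge2$, each term of (A3) is bounded by $C\tau^{1-n}\exp(-\max_l|y_l|/C\tau)$. Configurations in which two of the $n$ phonon sites lie within distance $2\ell$ therefore contribute $O(1/\tau)$.

Sort the other configurations by the left-to-right order of the sites, and sum over the $n-1$ gaps between neighboring sites. For a given order, each propagator between different sites has a definite direction. The sum thus factorizes into $\tau^{1-n}$, a convergent prefactor, and $n-1$ geometric series.

Suppose the path $y_1\to\dots\to y_{2n}$ crosses a gap $j$ times from right to left. Including the external phase in (A3), the ratio of that series is $\exp[2ikj+iw/\tau+O(\tau^{-2})]$. Here

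$$
w=\frac1{2\sin k}\sum(\zeta-m_l+i\Lambda m_l),
$$

summed over all propagators that cross the gap, so $\operatorname{Im}w>0$. Divided by $\tau$, the series tends to $i/w$ if $e^{2ikj}=1$, and to zero otherwise. In particular, every diagram has a limit.

If $\mathcal P$ is not the chain pairing, the path leaves some site and later returns to it. Some gap then has $j\ge1$; take the leftmost one. Every leftward crossing of this gap must end at the site on its left edge. That site carries only two vertices, so $j\in\{1,2\}$. For $k\ne\pi/2$ we have $e^{2ikj}\ne1$, and the diagram tends to zero. Dominated convergence gives

$$
\lim_{\tau\to\infty}F_\tau(\eta,\Lambda)=\frac1{\zeta-\sigma_k}\qquad(k\ne\pi/2;\ \eta,\Lambda\ge\Lambda_0). \tag{A5}
$$

At $k=\pi/2$, one further term survives for $n=2$. It is the pairing $(13)(24)$ with $y_2<y_1$, which has $j=2$. All four vertices reverse the direction of motion, so the prefactor is $c^2|v(-k,k)|^4/(2i)^3$. The three propagators have $m=1,2,1$. Thus

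$$
\lim_{\tau\to\infty}F_\tau=\frac1{\zeta-\sigma_k}-\frac{c^2|v(-k,k)|^4}{4\zeta^2(3\zeta-4+4i\Lambda)}+O(\eta^{-4}). \tag{A6}
$$

### 4. A bound on the phonon number

We have $a_0T^ya_0^\dagger=\delta_{y0}+a_y^\dagger T^ya_{-y}$. By the Cauchy–Schwarz inequality, $a_0\big(\sum_y\beta_yT^y\big)a_0^\dagger$ has norm at most $(m+1)\sup_y|\beta_y|$ on the $m$-phonon sector. With (A1), this gives

$$
\|BRB^\dagger\|\le C_1(m+1) \tag{A7}
$$

on that sector.

Enlarge $\Lambda_0$ so that $\Lambda_0\ge4C_1$, and from now on let $R$ have damping $\Lambda_0$. On the $(m+1)$-phonon sector, $RR^\dagger=-\operatorname{Im}R/[\eta+\Lambda_0(m+1)]$. Equation (A7) then implies $\|BR\|\le1/2$.

Let $U=\{\operatorname{Re}\Lambda>0,\ |\Lambda|<2\Lambda_0\}$ and $\Lambda\in U\cup\{0\}$. The $m$-phonon components of $\psi$ satisfy

$$
\psi_{m+1}=R\big[B^\dagger\psi_m+B\psi_{m+2}+i(\Lambda_0-\Lambda)(m+1)\psi_{m+1}\big].
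$$

Set $p_m=\|\psi_m\|$ and $b_m=\|B\psi_{m+1}\|$. Applying $B$ gives

$$
b_m\le C_1(m+1)p_m+\tfrac32\Lambda_0(m+1)p_{m+1}+\tfrac12b_{m+1}.
$$

The sequence $b_m$ is bounded because $\psi$ is in the domain of $N$. Iteration therefore yields

$$
b_m\le C_2\sum_{j\ge0}2^{-j}(m+j+1)p_{m+j}.
$$

Using $m+j+1\le(j+1)(m+1)$ and the Cauchy–Schwarz inequality, we obtain

$$
\sum_mp_mb_m\le C_3\langle\psi,(N+1)\psi\rangle .
$$

Now take the scalar product of the defining equation of $\psi$ with $N\psi$. Its imaginary part gives

$$
\eta\langle\psi,N\psi\rangle+\operatorname{Re}\Lambda\,\|N\psi\|^2\le\sum_mp_mb_m .
$$

Since $\|\psi\|\le1/\eta$, it follows that $\langle\psi,N\psi\rangle\le2C_3/\eta^3$ for $\eta\ge2C_3$.

The same argument with $R^\dagger$ applies to $\psi'=(\bar\zeta+\tau\epsilon_k-H_k)^{-1}\Omega$. The resolvent identity now gives, uniformly in $\tau$,

$$
|F_\tau(\eta,0)-F_\tau(\eta,\Lambda)|=|\Lambda|\,|\langle\psi',N\psi\rangle|\le\frac{2C_3|\Lambda|}{\eta^3}. \tag{A8}
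$$

### 5. Removal of the damping

Fix $\eta\ge\max(\Lambda_0,2C_3)$. The functions $F_\tau(\eta,\cdot)$ are analytic and uniformly bounded on $U$, and they converge on $[\Lambda_0,2\Lambda_0)$. By Vitali's theorem they converge on all of $U$ to an analytic function $F_\infty(\eta,\cdot)$. By (A8) they also converge at $\Lambda=0$, to $\lim_{\Lambda\to0}F_\infty(\eta,\Lambda)$.

For $k\ne\pi/2$, Eq. (A5) shows that $F_\infty=1/(\zeta-\sigma_k)$ throughout. A second application of Vitali's theorem, now in $\zeta$, extends the convergence at $\Lambda=0$ to the upper half-plane. This proves the existence of $G_\infty$ and part (a).

For $k=\pi/2$, put $\Phi_\eta(\Lambda)=\zeta^3[F_\infty(\eta,\Lambda)-1/(\zeta-\sigma_k)]$. By (A6), $\Phi_\eta\to-c^2|v(-k,k)|^4/12$ on $[\Lambda_0,2\Lambda_0)$ as $\eta\to\infty$. By (A8), $|\Phi_\eta(\Lambda)-\Phi_\eta(0)|\le2C_3|\Lambda|$, so this family is bounded on $U$. The same Vitali argument gives the same limit at $\Lambda=0$. This proves part (b). ∎

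To obtain Eq. (9), replace $\epsilon_{k-p}$ in Eq. (7) by its even part in $p$, which is $2\sin^2k-2\cos k\,(\cos p-\cos k)$. Then use

$$
\frac{\epsilon_p}{\epsilon_k-\epsilon_p+i0}=-1+\frac{1-\cos k}{\cos p-\cos k+i0},\qquad\int\frac{dp}{2\pi}\frac1{\cos p-\cos k+i0}=\frac{-i}{|\sin k|}.
$$

## Appendix B: Proof of Theorem 2

### 1. The spectral measure

Let $\mathcal F^\perp$ be the orthogonal complement of $\Omega$, and let the superscript $\perp$ denote compression to it. On $\mathcal F^\perp$ the translation $T$ has continuous spectrum, so $L_0$ is injective. The operator $NL_0^{-1}$ is self-adjoint, commutes with $N$, and is at least $N/4$. By the Kato–Rellich theorem,

$$
M=NL_0^{-1}-gX^\perp
$$

is self-adjoint. A core $\mathcal D$ consists of the vectors $L_0\chi$, where $\chi\in\mathcal F^\perp$ has finitely many phonons.

Put $f=gX\Omega$, so that $\|f\|^2=2g^2$. We define $\mu$ as the spectral measure of $-M$ in the vector $f$.

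### 2. Parts (a) and (c)

First let $\operatorname{Im}\tau<0$ and $\operatorname{Im}z>0$. The component of $H_k\Omega$ in $\mathcal F^\perp$ is $-(e^{ik}-1)D_k^\dagger f$. The Schur complement formula gives

$$
G(k,z)^{-1}=z-\epsilon_k\big[\tau-\langle f,\varphi\rangle\big],\qquad\varphi=D_k\phi,\quad\phi=(H_k^\perp-z)^{-1}D_k^\dagger f. \tag{B1}
$$

The imaginary part of $\langle\phi,(H_k^\perp-z)\phi\rangle=\langle\varphi,f\rangle$ shows that $\|\varphi\|\le\|f\|/|\operatorname{Im}\tau|$.

Apply $D_k$ to the equation for $\phi$, and test against a vector $\chi\in\mathcal F^\perp$ with finitely many phonons:

$$
\big\langle(N-\bar z)\chi+(\bar\tau-gX^\perp)L_k\chi,\ \varphi\big\rangle=\langle L_k\chi,f\rangle .
$$

Let $k\to0$ and $z\to0$. Every weak limit point $\varphi_\infty$ satisfies

$$
\langle(M+\bar\tau)L_0\chi,\varphi_\infty\rangle=\langle L_0\chi,f\rangle .
$$

Since $\mathcal D$ is a core, $\varphi_\infty=(M+\tau)^{-1}f$. Hence

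$$
\langle f,\varphi\rangle\to\int\frac{d\mu(s)}{\tau-s},\qquad\epsilon_kG(k,\epsilon_k\zeta)\to\frac1{\zeta-\mathcal T(\tau)}. \tag{B2}
$$

Both sides of the second relation are analytic in $\operatorname{Im}\tau<0$ and bounded by $1/\operatorname{Im}\zeta$. They are therefore Poisson integrals of their boundary values. Thus (B2) is Eq. (12) with $\rho$ equal to a Poisson kernel. These kernels span a dense subspace of $L^1(\mathbb R)$, so the uniform bound proves part (a).

As $g\to\infty$, $M/g\to-X^\perp$ on $\mathcal D$. Finite-phonon vectors are analytic vectors of $X^\perp$, and $\mathcal D$ is dense in each phonon sector. So $\mathcal D$ is also a core of $X^\perp$, and the resolvents converge strongly. For $\operatorname{Im}u<0$,

$$
\frac{\mathcal T(gu)}g\to u-\langle X\Omega,(u-X^\perp)^{-1}X\Omega\rangle=\langle\Omega,(u-X)^{-1}\Omega\rangle^{-1}.
$$

In the vacuum, $X$ is Gaussian with variance $2$, so the boundary value of this expression is (13). The Poisson-kernel argument proves part (c).

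### 3. Part (b)

We first show that the spectrum of $H_0\equiv H_{k=0}$ below $E_{\rm gs}+1$ is discrete. Such threshold results are standard for continuum polarons [19]. We include a pull-through argument for the present coupling.

For $a(q)=\sum_ne^{-iqn}a_n$, Eq. (6) gives

$$
a(q)H_0=(H_{-q}+1)a(q)+J(q),\qquad J(q)=-g(e^{-iq}-1)D_{-q}^\dagger D_0 .
$$

Let $\Pi$ be the spectral projection of $H_0$ onto energies at most $E$, where $E<E_{\rm gs}+1$. Integrating the derivative of $e^{-s(H_{-q}+1)}a(q)e^{sH_0}\Pi$ gives, as an identity in $L^2(dq)$,

$$
a(q)\Pi=-\int_0^\infty e^{-s(H_{-q}+1)}J(q)\,e^{sH_0}\Pi\,ds .
$$

The integral converges exponentially and is bounded and norm-continuous in $q$.

It follows that the unit vectors in the range of $\Pi$ have uniformly bounded mean phonon number. Their $m$-phonon wave functions are uniformly $L^2$-continuous under shifts of one momentum, and hence of all momenta by Bose symmetry. The Kolmogorov–Riesz criterion shows that these vectors form a precompact set. Thus $\Pi$ has finite rank.

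Now let $E_{\rm gs}>-1$, and write $H_0=0\oplus H_0^\perp$. The eigenvalue branches of $H_0^\perp$ near zero are analytic in $\tau$, with derivative $\langle L_0\rangle>0$. They therefore vanish only at isolated values of $\tau$.

At all other values, zero is a simple isolated eigenvalue of $H_0$. Perturbation theory [17] gives an analytic eigenvalue $E(k)$ with analytic weight $Z_k$, and $Z_0=1$. Both are even in $k$, because complex conjugation maps $H_k$ to $H_{-k}$ and fixes $\Omega$.

Finally, $\langle f,\varphi\rangle$ is jointly analytic in $k$, $z$, and $\tau$ near $k=z=0$. Equations (B1) and (B2) then give $E(k)/\epsilon_k\to\mathcal T(\tau)$, and evenness gives the stated error terms. ∎

## Appendix C: Proof of Theorem 3

### 1. Energy bounds

We have $P_n^2=2P_n$, $P_nP_m=0$ for $|n-m|>1$, and $L=\sum_nP_n$. These imply $\sum_nV_n^2=6L-L^2$. Completing the square gives

$$
H=\sum_n(a_n+gV_n)^\dagger(a_n+gV_n)+(\tau-6g^2)L+g^2L^2 .
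$$

Thus $H\ge0$ for $\lambda\le1/2$. For larger $\lambda$, minimizing the polynomial in $L$ gives the lower bound in (14).

For the upper bound, take the amplitudes $\theta^{n-1}$ for $n\ge1$ and $-\theta^{-n}$ for $n\le0$, and normalize. Combined with the optimal phonon coherent state, this state has energy $\tau\langle L\rangle-g^2\sum_n\langle V_n\rangle^2$. Summing the geometric series gives

$$
\langle L\rangle=2(1-\theta^2)+(1-\theta)^2,
$$

$$
\sum_n\langle V_n\rangle^2=\frac{(1-\theta^2)^2}2\Big\{\big[4-(1-\theta)^2\big]^2+(1-\theta)^4\,\frac{1-\theta^2}{1+\theta^2}\Big\}.
$$

At $\theta=5/12$, the first expression is $287/144<1.9931$ and the second exceeds $4.601$. The energy is therefore negative once $\lambda\ge1.2996$.

Since $H$ is continuous and nondecreasing in $\tau$, the set where $H\ge0$ is a half-line $[\tau_c,\infty)$. We set $\lambda_c=3g^2/\tau_c$. The two bounds give $1/2\le\lambda_c<1.3$.

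### 2. Monotonicity and part (b)

For $0<s\le1$, mix each phonon mode with an auxiliary vacuum mode on a beam splitter. This defines an isometry $W$ with $(a_n\otimes1)W=sWa_n$. Compressing the inequality $H\otimes1\ge0$ at $\tau=\tau_c$ by $W$ gives

$$
\tau_cL+s^2N+sg\sum_nV_nx_n\ge0 . \tag{C1}
$$

Dividing by $s^2$ shows that $\tau_c(g/s)\le\tau_c(g)/s^2$. Hence $\lambda_c$ is nondecreasing, which completes part (a).

Dividing (C1) by $s$ and choosing $s=\lambda/\lambda_c$ gives $H\ge\Delta N$. By continuity in $k$, this holds for every $H_k$.

The state $\Omega$ has mean energy $\tau\epsilon_k$ and is the only zero-phonon state in its sector. Energy conservation therefore gives

$$
1-\mathcal L_k(t)\le\langle N\rangle_t\le\tau\epsilon_k/\Delta .
$$

Since $H_k^\perp\ge\Delta$, the spectral subspace of $H_k$ below $\Delta$ has dimension at most one. Since $H_k\ge0$, Markov's inequality bounds the weight at energies $\ge\Delta$ by $\tau\epsilon_k/\Delta$. This proves part (b).

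### 3. Part (c)

Write $\tau=wg^2$, with $w=3/\lambda$ in $[1,7]$. For small $g$, uniformly in $k$ and $w$, the bottom of the spectrum of $H_k$ is a simple eigenvalue $E(k)$ that is analytic in all parameters.

This eigenvalue is even in $g$, by conjugation with $(-1)^N$. It is even and periodic in $k$, hence analytic in $\epsilon=\epsilon_k$, and it vanishes at $\epsilon=0$. Second-order perturbation theory and $\sum_nV_n^2=6L-L^2$ give

$$
E/g^2=\epsilon\,(w-6+\epsilon)+g^2\epsilon\,r(\epsilon,w,g),
$$

where $r$ is analytic, with bounded derivatives on the parameter range.

For small $g$, this function is strictly convex on $0\le\epsilon\le4$, with second derivative $2+O(g^2)$. Its slope at $\epsilon=0$ has a simple zero at $w_c=6+O(g^2)$.

For $w\ge w_c$ the minimum is at $\epsilon=0$. Just below $w_c$, the minimizer is asymptotically proportional to $w_c-w$, and the minimum value to $-(w_c-w)^2$. Since $\epsilon_k\sim k^2$, part (c) follows. ∎
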